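\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sb}{\mathbb{S}^1}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[One entropy identity and the Eikonal inequality]{Regularity of the Eikonal equation with one entropy identity, and of the Eikonal inequality with two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{eikonal equation, Aviles--Giga functional, entropies, compensated compactness, quasiregular maps}

\begin{abstract}
Lorent and Peng proved that a planar solution of $|\na u|=1$ whose two Jin--Kohn entropy productions vanish has a locally Lipschitz gradient away from isolated cone points. Their hypothesis consists of three scalar equations. We reach the same conclusion from two, in two different ways.

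First, the two entropy conditions can be replaced by the single equation $\sum\partial_i\partial_j\partial_k(u_{,i}u_{,j}u_{,k})=0$. It is even enough that the left side has a sign, or lies in $W^{-2,4/3}_{\loc}$. No homogeneous entropy identity of lower order with constant coefficients has this property.

Second, if both entropy conditions are kept, the Eikonal equation can be replaced by $|\na u|\le 1$. We classify these solutions and find the exact range of the result: for a closed set $E$ containing the unit circle, the theorem holds under the constraint $\na u\in E$ if and only if $E$ does not meet $\{1<|p|\le 2\}$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega\subset\R^2$ is a connected open set. Sequences on which the Aviles--Giga functional
\[
I_\ep(u)=\int_\Omega \frac{(1-|\na u|^2)^2}{\ep}+\ep|\na^2u|^2\,dx
\]
stays bounded as $\ep\to0$ converge, up to constants and subsequences, to solutions of the Eikonal equation
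\begin{equation}\label{eik}
|\na u|=1\quad\text{a.e. in }\Omega,
\end{equation}
see \cite{ADM,DKMO}. Lower bounds for the energy come from two vector fields found by Jin and Kohn \cite{JK},
\begin{align*}
\Sigma_1u&=\Big(u_{,1}\big(1-u_{,2}^2-\tfrac13u_{,1}^2\big),\,-u_{,2}\big(1-u_{,1}^2-\tfrac13u_{,2}^2\big)\Big),\\
\Sigma_2u&=\Big(u_{,2}\big(1-\tfrac23u_{,2}^2\big),\,u_{,1}\big(1-\tfrac23u_{,1}^2\big)\Big).
\end{align*}
These are the fields $\Sigma_{e_1e_2}u$ and $\Sigma_{\epsilon_1\epsilon_2}u$ of \cite{ADM,LP}. We write $\mu_j=\na\cdot(\Sigma_ju)$ for their distributional divergences, the Jin--Kohn entropy productions. If $u$ is locally Lipschitz and in $W^{2,2}_{\loc}$, then
\begin{equation}\label{smooth}
\mu_1=(1-|\na u|^2)(u_{,11}-u_{,22}),\qquad \mu_2=2(1-|\na u|^2)u_{,12}.
\end{equation}

We call $u$ \emph{regular} if there is a locally finite set $S\subset\Omega$ with two properties. The gradient $\na u$ is locally Lipschitz in $\Omega\setminus S$. For each $\zeta\in S$ and each convex open set $U\subset\subset\Omega$ containing $\zeta$, there is $\alpha\in\{-1,1\}$ with
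\[
u(x)=u(\zeta)+\alpha|x-\zeta|\quad\text{in }U.
\]
Jabin, Otto and Perthame \cite{JOP} showed that a solution of \eqref{eik} is regular when all of its infinitely many entropy productions vanish. Lorent and Peng reduced this to two.

\begin{theorem}[\cite{LP}]\label{TLP}
If $u$ satisfies \eqref{eik} and $\mu_1=\mu_2=0$, then $u$ is regular.
\end{theorem}

This theorem has been extended along two lines. The first treats $\mu_1=\mu_2=0$ as a differential inclusion into a curve of $2\times2$ matrices without rank-one connections. Lamy, Lorent and Peng showed that the unit vector field need not be assumed to be a gradient \cite{LLP1}, and then treated general nondegenerate curves \cite{LLP2}. Lamy and Tione \cite{LT} obtained $C^1$ regularity outside a locally finite set without the nondegeneracy. The second line allows nonzero productions. If $\mu_1,\mu_2\in L^{4/3}_{\loc}$, then $\na u\in B^{1/3}_{4,\infty,\loc}$ and these two productions determine the others \cite{LP2}. For later work on integrable and measure-valued productions see \cite{LLP3,LLP4,Conc}.

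Applied to the Jin--Kohn fields, these extensions need information on both productions, and they need the vector field to have length exactly one. We show that either requirement can be given up. Our first result uses one scalar condition.

\begin{theorem}\label{T1}
Let $u\in W^{1,\infty}_{\loc}(\Omega)$ satisfy \eqref{eik}, and define the distribution
\[
\mathcal Lu=\sum_{i,j,k=1}^2\partial_i\partial_j\partial_k\big(u_{,i}u_{,j}u_{,k}\big).
\]
The following are equivalent:
\begin{enumerate}
\item[(a)] $u$ is regular;
\item[(b)] $\mathcal Lu=0$;
\item[(c)] $\mathcal Lu\in W^{-2,4/3}_{\loc}(\Omega)$.
\end{enumerate}
\end{theorem}

Radon measures belong to $W^{-2,4/3}_{\loc}$, so either of the inequalities $\mathcal Lu\ge0$, $\mathcal Lu\le0$ already forces regularity. Theorem \ref{T1} contains Theorem \ref{TLP}, because under \eqref{eik}
\begin{equation}\label{Lmu}
\tfrac23\mathcal Lu=(\partial_1^2-\partial_2^2)\mu_1+2\partial_1\partial_2\mu_2 .
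\end{equation}
The right side vanishes on every pair of the form $(2\psi_{,12},\psi_{,22}-\psi_{,11})$ with $\psi$ an arbitrary distribution. As a linear condition, (b) therefore gives no regularity of $\mu_1$ or $\mu_2$. The new point is that one scalar quantity suffices; we claim no priority for the special case $\mu_1,\mu_2\in L^{4/3}_{\loc}$.

The two derivatives in \eqref{Lmu} cannot be avoided by choosing other entropies. An \emph{entropy} here is a map $\Phi\in C^1(\Sb;\R^2)$ with $e^{it}\cdot\frac{d}{dt}\Phi(e^{it})=0$. These maps form a vector space, so the next statement covers every homogeneous scalar equation of order zero or one, with constant coefficients, in the entropy productions.

\begin{proposition}\label{P1}
Let $\Phi_1,\Phi_2$ be entropies and write $m=\na u^\perp$. Each of the equations
\[
\na\cdot\Phi_1(m)=0,\qquad\qquad \partial_1\big(\na\cdot\Phi_1(m)\big)+\partial_2\big(\na\cdot\Phi_2(m)\big)=0
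\]
is satisfied by some solution of \eqref{eik} whose gradient is nowhere continuous.
\end{proposition}

Our second result keeps both entropy conditions and removes the Eikonal equation. Apart from affine functions, the only new solutions come from rounding off cones by paraboloids.

\begin{theorem}\label{T2}
Let $u\in W^{1,\infty}_{\loc}(\Omega)$ satisfy $|\na u|\le1$ a.e.\ and $\mu_1=\mu_2=0$. Then $u$ is regular.

Moreover, unless $u$ is affine, there are a regular solution $v$ of \eqref{eik} and a locally finite, possibly empty, family of disjoint open sets $O_j$ such that $u=v$ outside $\bigcup_jO_j$. Each $O_j$ is a connected component of $\Omega\cap B_{R_j}(z_j)$ for some disc $B_{R_j}(z_j)$, and in $O_j$
\begin{equation}\label{round}
v=c_j+\alpha_j|x-z_j|,\qquad u=c_j+\alpha_j\frac{|x-z_j|^2+R_j^2}{2R_j},
\end{equation}
with $c_j\in\R$ and $\alpha_j\in\{-1,1\}$.
\end{theorem}

The bound $1$ is sharp. In fact we can determine all closed sets that may replace the unit circle in Theorem \ref{TLP}, among those that contain it or depend only on $|\na u|$. For unbounded sets we work in $W^{1,4}_{\loc}$, where the potential term of $I_\ep$ is locally finite.

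\begin{theorem}\label{T3}
Let $E\subset\R^2$ be closed, and suppose that $E$ contains $\Sb$ or is invariant under rotations. The following are equivalent:
\begin{enumerate}
\item[(a)] every $u\in W^{1,4}_{\loc}(\Omega)$ with $\na u\in E$ a.e.\ and $\mu_1=\mu_2=0$ is regular;
\item[(b)] no two distinct points $p,q\in E$ satisfy $|p|^2+p\cdot q+|q|^2=3$.
\end{enumerate}
When $E\supset\Sb$, condition \emph{(b)} holds if and only if $E\cap\{1<|p|\le2\}=\emptyset$.

With no constraint on the gradient, every $u\in W^{1,4}_{\loc}(\Omega)$ with $\mu_1=\mu_2=0$ is locally Lipschitz, but $\na u$ can be nowhere continuous.
\end{theorem}

Theorem \ref{T2} is not a case of the theory of $2\times2$ inclusions cited above, since over the unit disc the associated set of matrices has rank-one connections (Remark \ref{R1}).

Three points are not settled here. We do not claim that the exponent $4/3$ in Theorem \ref{T1} is optimal, although $u=|x_1|$ shows that second derivatives of measures cannot be allowed in (c). We do not treat $|\na u|\le1$ under a single entropy identity. Nor do we treat closed sets $E$ outside the two classes of Theorem \ref{T3}.

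\section{Sketch of the proofs}

\emph{Theorem \ref{T1}.} Put $n=\na u$ and $T=n\otimes n\otimes n$. On differences of two values of $(n,T)$, the quadratic form $3|n|^2-|T|^2$ controls the fourth power of the difference in $n$. Up to a factor, this form is the determinant used in \cite{LP}, following \v Sver\'ak \cite{Sv}. With two vanishing productions it is a null Lagrangian. With only $\mathcal Lu=0$ it is not, but it is nonpositive frequency by frequency, and as in Tartar's compensated compactness \cite{Ta} a sign is enough. Plancherel's theorem then gives $1/3$ of a derivative in $L^4$, and an approximation argument improves $O(|h|^{1/3})$ to $o(|h|^{1/3})$. After that the commutator argument of De Lellis and Ignat \cite{DI} applies. This proof does not use Theorem \ref{TLP}.

\emph{Theorems \ref{T2} and \ref{T3}.} The two entropy conditions give a complex potential $w$. No combination $w+\lambda u$ solves an elliptic inclusion on the whole unit disc, so we let $\lambda$ depend on a reference gradient $q$. For $|q|<1$ the map
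\[
z\mapsto w(z)-qz+q^2u(z)-\tfrac13q^3\bar z
\]
turns out to be quasiregular. A separation argument due to Faraco and Sz\'ekelyhidi \cite{FS}, also used for gradient localization in \cite{LT}, then shows that $u$ is a paraboloid near almost every point where $|\na u|<1$. By unique continuation the paraboloid persists until its slope reaches $1$. Replacing each paraboloid by its tangent cone brings us back to \eqref{eik}.

\section{Background}

We identify $\R^2$ with $\C$ and write $\partial=\frac12(\partial_1-i\partial_2)$, $\bar\partial=\frac12(\partial_1+i\partial_2)$ and $D^hg(x)=g(x+h)-g(x)$. The operator norm of a linear map is $\|\cdot\|$. A \emph{paraboloid} is a function $\frac k2|x|^2+\xi\cdot x+c$, where $k=0$ is allowed. By \eqref{smooth}, paraboloids satisfy $\mu_1=\mu_2=0$. So do regular solutions of \eqref{eik}, since a point is removable for a bounded divergence-free field.

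The following lemma is essentially the argument of \cite{DI}. Its proof is recalled in the Appendix.

\begin{lemma}\label{Lcomm}
Let $u$ satisfy \eqref{eik}. If $\int_U|D^h\na u|^3\,dx=o(|h|)$ as $h\to0$ for every $U\subset\subset\Omega$, then $u$ is regular.
\end{lemma}

A map $g\in W^{1,2}_{\loc}(B;\C)$ on a disc $B$ is \emph{$K$-quasiregular} if $\|Dg\|^2\le K\det Dg$ a.e. We use the following standard facts \cite[Chapter 5]{AIM}.
\begin{enumerate}
\item[(Q1)] $g$ is continuous. Unless it is constant, it is the composition of a nonconstant holomorphic function with an orientation preserving homeomorphism. It is then open and discrete, and its degree at a value is at least the number of preimages of that value.
\item[(Q2)] $\diam g(\overline{B_r})\le r^{-1}\int_{B_{2r}}\|Dg\|$ for concentric discs with $B_{2r}\subset\subset B$. Indeed, by openness the left side is at most the length of $g(\partial B_s)$ for a.e.\ $s\in(r,2r)$.
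\item[(Q3)] $\int_{B_r}\|Dg\|^2\le C_Kr^{-2}\int_{B_{2r}}|g|^2$ for such discs.
\end{enumerate}

Finally, we fix a measurable set $\mathcal A\subset\R$ such that both $\mathcal A$ and its complement meet every interval in positive measure.

\section{Proof of Theorem \ref{T1}}

Let $n=\na u$. Since $|n|=1$,
\[
\Sigma_1u=\tfrac23\big(n_1^3,\,-n_2^3\big),\qquad \Sigma_2u=\big(n_1^2n_2+\tfrac13n_2^3,\;n_1n_2^2+\tfrac13n_1^3\big).
\]
Substituting these expressions in the right side of \eqref{Lmu} gives
\[
\tfrac23\big[\partial_1^3(n_1^3)+3\partial_1^2\partial_2(n_1^2n_2)+3\partial_1\partial_2^2(n_1n_2^2)+\partial_2^3(n_2^3)\big].
\]
This proves \eqref{Lmu}, and so (a) implies (b). Clearly (b) implies (c). From now on assume (c).

Fix $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$, and extend $n$ outside $\Omega$ by a constant unit vector. Define on $\R^2$
\[
N=\eta\,n,\qquad T=\eta\;n\otimes n\otimes n.
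\]
The tensor $T$ is symmetric and $\sum_jT_{ijj}=N_i$. We write $|T|^2=\sum_{i,j,k}|T_{ijk}|^2$.

\begin{lemma}\label{Lpoint}
For every $h\in\R^2$ we have $\frac14|D^hN|^4\le3|D^hN|^2-|D^hT|^2$ a.e.
\end{lemma}

\begin{proof}
Put $\beta=\eta(x)\eta(x+h)$, $\gamma=(D^h\eta(x))^2$ and $c=n(x)\cdot n(x+h)$. Then
\[
|D^hN|^2=\gamma+2\beta(1-c),\qquad |D^hT|^2=\gamma+2\beta(1-c^3).
\]
Hence
\[
3|D^hN|^2-|D^hT|^2=2\gamma+2\beta(1-c)^2(2+c)\ge2\gamma+2\beta(1-c)^2.
\]
On the other hand $|D^hN|^4\le2\gamma^2+8\beta^2(1-c)^2$, and $\beta,\gamma\in[0,1]$.
\end{proof}

\begin{lemma}\label{Lfourier}
There is $F\in W^{1,4/3}(\R^2;\R^2)$ such that for every $h\in\R^2$
\[
\int_{\R^2}\big(3|D^hN|^2-|D^hT|^2\big)\,dx\le6\int_{\R^2}D^hN\cdot D^hF\,dx+3|h|^2\|\na\eta\|_{L^2}^2.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: definition of $F$.} We use the unitary Fourier transform. For $\xi\ne0$ let $\omega=\xi/|\xi|$ and $\tau=\omega^\perp$, and define
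\[
A(\xi)=\sum_{i,j,k}\widehat T_{ijk}(\xi)\,\omega_i\omega_j\omega_k,\qquad \widehat F(\xi)=A(\xi)\,\omega.
\]
The multiplier taking $T$ to $F$ is real, even, homogeneous of degree zero and smooth away from the origin. Thus $F$ is real, and $F\in L^2\cap L^{4/3}$ by Mikhlin's theorem.

Let $G=\sum\partial_i\partial_j\partial_kT_{ijk}$. By the Leibniz rule, $G-\eta\mathcal Lu$ is a sum of terms $\varphi\,\partial^\sigma(n_in_jn_k)$ with $\varphi\in C_c^\infty(\Omega)$ and $|\sigma|\le2$. So (c) gives $G\in W^{-2,4/3}(\R^2)$. Also $\widehat F=i\xi|\xi|^{-4}\widehat G$ for $\xi\ne0$. Take $\chi\in C_c^\infty(\R^2)$ equal to $1$ near the origin. Mikhlin's theorem gives $(1-\chi(D))F\in W^{1,4/3}$, and $\chi(D)F\in W^{1,4/3}$ because $F\in L^{4/3}$. Hence $F\in W^{1,4/3}$.

\emph{Step 2: the inequality at one frequency.} Express $\widehat T(\xi)$ in the orthonormal basis $(\omega,\tau)$. The trace relation gives $\widehat T_{\omega\tau\tau}=\widehat N\cdot\omega-A$. By symmetry this component occurs three times in $|\widehat T|^2$. Therefore
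\begin{align*}
3|\widehat N|^2-|\widehat T|^2&\le3|\widehat N\cdot\omega|^2-3|\widehat N\cdot\omega-A|^2+3|\widehat N\cdot\tau|^2\\
&\le6\re\big(\widehat N\cdot\overline{\widehat F}\,\big)+3|\xi|^{-2}\big|\widehat{\curl N}\big|^2.
\end{align*}
Multiply by $|e^{ih\cdot\xi}-1|^2$, which is at most $|h|^2|\xi|^2$, and integrate. Since $n$ is a gradient in $\Omega$, we have $|\curl N|\le|\na\eta|$. The lemma follows from Plancherel's theorem.
\end{proof}

\subsection*{Proof of Theorem \ref{T1} completed}
Given $\delta>0$, write $F=F'+F''$ with $F'\in C_c^\infty$ and $\|\na F''\|_{L^{4/3}}\le\delta$. Then
\begin{align*}
\Big|\int D^hN\cdot D^hF'\,dx\Big|&=\Big|\int N\cdot D^{-h}D^hF'\,dx\Big|\le C_\delta|h|^2,\\
\Big|\int D^hN\cdot D^hF''\,dx\Big|&\le\delta|h|\,\|D^hN\|_{L^4}.
\end{align*}
Lemmas \ref{Lpoint} and \ref{Lfourier} give
\[
\|D^hN\|_{L^4}^4\le24\,\delta|h|\,\|D^hN\|_{L^4}+C'_\delta|h|^2.
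\]
By Young's inequality, $\|D^hN\|_{L^4}^4\le C(\delta|h|)^{4/3}+2C'_\delta|h|^2$ with $C$ absolute. As $\delta$ is arbitrary, $\|D^hN\|_{L^4}=o(|h|^{1/3})$.

For $U\subset\subset\Omega$ choose $\eta=1$ near $\overline U$. H\"older's inequality gives $\int_U|D^hn|^3=o(|h|)$, and Lemma \ref{Lcomm} yields (a). \qed

\subsection*{Proof of Proposition \ref{P1}}
Write $\frac d{dt}\Phi_j(e^{it})=\kappa_j(t)\,ie^{it}$. The function $\kappa_j$ is real and continuous, and periodicity gives $\int_0^{2\pi}\kappa_j(t)e^{it}\,dt=0$. For $t\in\R$ let $m(x)=e^{i(t+1)}$ if $x\cdot e^{it}\in\mathcal A$, and $m(x)=e^{i(t-1)}$ otherwise. This unit field is divergence free and nowhere continuous, and
\[
\na\cdot\Phi_j(m)=d_j(t)\,\mathbf 1_{\mathcal A}'(x\cdot e^{it}),\qquad d_j(t)=-\int_{-1}^1\kappa_j(t+s)\sin s\,ds.
\]
The first equation holds if $d_1(t)=0$, and the second holds if $d_1(t)\cos t+d_2(t)\sin t=0$. Both expressions are continuous in $t$ and have mean zero on $[0,2\pi]$. For the first this is because $\sin$ is odd, and for the second because $\kappa_j$ has no first harmonic. So each has a zero. \qed

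\section{Reduction to quasiregular maps}

For $p=s+it$ set $a(p)=p-\frac12|p|^2p$ and $b(p)=-\frac16p^3$. Then
\begin{equation}\label{ab}
\begin{aligned}
(a+b)(p)&=s\big(1-\tfrac23s^2\big)+it\big(1-s^2-\tfrac13t^2\big),\\
(a-b)(p)&=s\big(1-t^2-\tfrac13s^2\big)+it\big(1-\tfrac23t^2\big).
\end{aligned}
\end{equation}
So $\Sigma_1u+i\Sigma_2u=(a-b,\,i(a+b))(\na u)$, and hence
\[
\mu_1+i\mu_2=2\big(\bar\partial[a(\na u)]-\partial[b(\na u)]\big).
\]
Consequently $u\in W^{1,4}_{\loc}(\Omega)$ satisfies $\mu_1=\mu_2=0$ if and only if on each disc $B\subset\subset\Omega$ there is $w\in W^{1,4/3}(B;\C)$ with
\begin{equation}\label{pot}
\partial w=a(\na u),\qquad\bar\partial w=b(\na u).
\end{equation}
This potential lies in $W^{1,2}_{\loc}(B)$. That is obvious if $u$ is locally Lipschitz, and the general case is Lemma \ref{LPV} in the Appendix. For $\lambda\in\C$ we have $D(w+\lambda u)=M_\lambda(\na u)$, where $M_\lambda(p)$ is the real linear map
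\[
M_\lambda(p)h=a(p)h+b(p)\bar h+\lambda\,(p\cdot h).
\]

Let $p,q\in\C$, and let $e$ be a unit vector with $p-q\in\R e$. We can write
\[
p=(s+it)e,\qquad q=(s'+it)e.
\]
With $Q=s^2+ss'+s'^2$, define
\begin{align*}
J=J(p,q)&=1-\tfrac13\big(|p|^2+p\cdot q+|q|^2\big)=1-t^2-\tfrac13Q,\\
H=H_\lambda(p,q,e)&=1-\tfrac23Q+\re(\lambda\bar e^2).
\end{align*}

\begin{lemma}\label{Ldet}
The map $\Delta=M_\lambda(p)-M_\lambda(q)$ satisfies
\begin{equation}\label{cols}
\begin{aligned}
\Delta e&=(s-s')\,e^2\big(1-\tfrac23Q-it(s+s')+\lambda\bar e^2\big),\\
\Delta(ie)&=(s-s')\,ie^2J.
\end{aligned}
\end{equation}
In particular $\det\Delta=|p-q|^2JH$.
\end{lemma}

\begin{proof}
Since $a(\zeta e)=e\,a(\zeta)$ and $b(\zeta e)=e^3b(\zeta)$, we have
\[
M_\lambda(p)e=e^2(a+b)(s+it)+\lambda s,\qquad M_\lambda(p)(ie)=ie^2(a-b)(s+it)+\lambda t.
\]
Subtracting the same formulas for $q$ and using \eqref{ab} gives \eqref{cols}. In the positively oriented orthonormal bases $(e,ie)$ and $(e^2,ie^2)$, the matrix of $\Delta$ is triangular with diagonal entries $(s-s')H$ and $(s-s')J$.
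\end{proof}

\begin{remark}\label{R1}
Given $\lambda$, choose $e$ with $\re(\lambda\bar e^2)=0$, and take $p=e$, $q=\frac{\sqrt3-1}2e$. Then $Q=\frac32$, $H=0$ and $J=\frac12$. Thus $M_\lambda(\overline{B_1})$ has a rank-one connection for every $\lambda$. For $\lambda=0$ this also shows that, in contrast with \cite{LLP1}, Theorem \ref{T2} fails for vector fields that are not assumed to be gradients.
\end{remark}

Let $E\subset\C$ be closed. We say that $q\in E$ is \emph{elliptic for $E$} if there is $\lambda\in\C$ such that $JH>0$ for all $p\in E$ and all unit vectors $e$ with $p-q\in\R e$. This includes the case $p=q$, with $e$ arbitrary.

\begin{lemma}\label{Lell}
A point $q\in E$ is elliptic for $E$ in each of the following cases:
\begin{enumerate}
\item[(i)] $|q|<1$, and every $p\in E$ satisfies $|p|\le1$ or $J(p,q)<0$;
\item[(ii)] $E\subset\{|p|>\sqrt3\}$;
\item[(iii)] $|q|>2$.
\end{enumerate}
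\end{lemma}

\begin{proof}
We take $\lambda=kq^2$ with $k$ real, so that $H=1-\frac23Q+k(s'^2-t^2)$.

In case (i) let $k=1$. Expanding gives
\[
H=1-|p|^2+\tfrac13|p-q|^2=2J-(1-|q|^2).
\]
If $|p|\le1$, the first expression shows $H>0$, and the second then shows $J>0$. If $J<0$, the second shows $H<0$.

In case (ii) let $k=\frac13$. Then
\[
H=1-\tfrac13|p|^2-\tfrac13(s+s')^2<0,\qquad J\le1-\tfrac16(|p|^2+|q|^2)<0.
\]

In case (iii) let $k=\frac14$. Then
\[
H=1-\tfrac14|q|^2-\tfrac23\big(s+\tfrac12s'\big)^2<0,\qquad J=1-\tfrac14|q|^2-\tfrac13\big|p+\tfrac12q\big|^2<0.\qedhere
\]
\end{proof}

\begin{lemma}\label{Lunif}
Let $q_0$ be elliptic for $E$, with parameter $\lambda$. There are $\delta,c>0$ such that the disc $V=\overline{B_\delta(q_0)}$ does not meet $\Sb$, and for all $q\in V$ and $p\in E\cup V$ the map $\Delta=M_\lambda(p)-M_\lambda(q)$ satisfies
\begin{equation}\label{unif}
\det\Delta\ge c\|\Delta\|^2,\qquad|\Delta h|\ge c\,|p-q|\,|h|\quad\text{for all }h\in\C.
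\end{equation}
\end{lemma}

\begin{proof}
We claim that $JH\ge c(1+|p|^2)^2$ for these $p,q$ and all admissible $e$, if $\delta$ and $c$ are small. For $|q-q_0|\le1$ the numbers $s'$ and $t$ are bounded, so $JH/|p|^4\to\frac29$ uniformly as $|p|\to\infty$. If the claim failed for bounded $p$, we could let $\delta,c\to0$ and find a limit triple $(p,q_0,e)$ with $p\in E$, $p-q_0\in\R e$ and $JH\le0$. This contradicts ellipticity.

By \eqref{cols}, $\|\Delta\|\le C|p-q|(1+|p|^2)$. The smallest singular value of $\Delta\neq0$ is $\det\Delta/\|\Delta\|$. So \eqref{unif} follows from the claim and Lemma \ref{Ldet}, after decreasing $c$. Finally $1-|q|^2=J(q,q)\ne0$ on $V$.
\end{proof}

\section{Rigidity at elliptic values}

In this section $E$ is closed and $u\in W^{1,4}_{\loc}(\Omega)$ satisfies $\na u\in E$ a.e.\ and $\mu_1=\mu_2=0$.

\begin{lemma}\label{Lrigid}
For a.e.\ $x_0$ such that $\na u(x_0)$ is elliptic for $E$, the function $u$ coincides with a paraboloid near $x_0$.
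\end{lemma}

\begin{proof}
Let $x_0$ be a Lebesgue point of $\na u$ and of $M_0(\na u)$, with values $q_0$ and $M_0(q_0)$, where $q_0$ is elliptic for $E$. Translate so that $x_0=0$. Take $\lambda,\delta,c,V$ from Lemma \ref{Lunif}, and $w$ as in \eqref{pot} near $0$. For $q\in V$ put
\[
f=w+\lambda u,\qquad g_q(x)=f(x)-M_\lambda(q)x,\qquad L_q=M_\lambda(q_0)-M_\lambda(q).
\]
By \eqref{unif} each $g_q$ is quasiregular. Writing $g=g_{q_0}$, we have $g_q=g+L_q$.

\emph{Step 1: injectivity.} Fix $\rho\in(0,\delta]$. By (Q2) and the choice of $x_0$, there is $r>0$ with $\diam g(\overline{B_{2r}})<c\rho r$. Let $y\in B_r$ and $|q-q_0|=\rho$. By \eqref{unif},
\begin{equation}\label{rouche}
|g(x)-g(y)|<|L_q(x-y)|\quad\text{for }x\in\partial B_{2r}.
\end{equation}
Since $\det L_q>0$, it follows that $\deg(g_q,B_{2r},g_q(y))=1$. By (Q1) and \eqref{rouche}, $g_q(x)\ne g_q(y)$ for all $x\in\overline{B_{2r}}\setminus\{y\}$.

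\emph{Step 2: localization of the gradient.} By Step 1, for each $x$ in the connected set $\overline{B_{2r}}\setminus\{y\}$ the loop
\[
\partial B_\rho(q_0)\ni q\mapsto g(x)-g(y)+L_q(x-y)
\]
avoids $0$. Its winding number about $0$ is therefore independent of $x$. For $x\in\partial B_{2r}$, \eqref{rouche} shows that it equals the winding number of $q\mapsto L_q(x-y)$. The latter is $\pm1$, because this map vanishes at $q_0$ and is injective on $V$ by \eqref{unif}.

Hence for any distinct $x,y\in B_r$ there is $q\in B_\rho(q_0)$ with $g(x)-g(y)=-L_q(x-y)$. So $g$ is $C\rho$-Lipschitz on $B_r$, with $C$ independent of $\rho$. By \eqref{unif}, $c|\na u-q_0|\le\|Dg\|\le C\rho$ a.e.\ in $B_r$. We fix $\rho$ so small that this gives $\na u\in V$ a.e.\ in $B_r$.

\emph{Step 3: conclusion.} Now $f$ is Lipschitz on $B_r$. By \eqref{unif}, the maps $D^hf$ with $|h|<r/4$ are $c^{-1}$-quasiregular on $B_{3r/4}$. From \eqref{unif} and (Q3),
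\[
c^2\int_{B_{r/4}}|D^h\na u|^2\le\int_{B_{r/4}}\|D(D^hf)\|^2\le C\int_{B_{r/2}}|D^hf|^2\le C|h|^2.
\]
Thus $u\in W^{2,2}(B_{r/4})$ and \eqref{smooth} applies. Since $V\cap\Sb=\emptyset$, we get $u_{,11}=u_{,22}$ and $u_{,12}=0$. These equations force all third derivatives to vanish, so $u$ is a paraboloid on $B_{r/4}$.
\end{proof}

\begin{lemma}\label{Lucp}
Suppose that $u$ equals a paraboloid $P$ on an open set $O\subset\Omega$. If $x_0\in\partial O\cap\Omega$ and $\na P(x_0)$ is elliptic for $E$, then $u=P$ near $x_0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{Lunif} with $q_0=\na P(x_0)$, and choose a disc $B\subset\subset\Omega$ about $x_0$ on which $\na P\in V$. Let $w$ and $w_P$ be the potentials \eqref{pot} of $u$ and $P$. The map $g=w-w_P+\lambda(u-P)$ has derivative $M_\lambda(\na u)-M_\lambda(\na P)$, so it is quasiregular on $B$. It is locally constant on $O\cap B$, hence constant on $B$ by (Q1). By \eqref{unif}, $\na u=\na P$ a.e.\ in $B$.
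\end{proof}

\section{Proof of Theorem \ref{T2}}

\emph{Step 1: the set where $|\na u|<1$.} By Lemma \ref{Lell}(i), every point of the open unit disc is elliptic for $E=\overline{B_1}$. Let $O$ be the open set of points near which $u$ is a paraboloid with gradient of length less than $1$. By Lemma \ref{Lrigid}, $|\na u|=1$ a.e.\ in $\Omega\setminus O$.

On each component $O_j$ of $O$, the function $u$ is a single paraboloid $P_j$. By Lemma \ref{Lucp}, $|\na P_j|=1$ on $\partial O_j\cap\Omega$. So $O_j$ is a component of $\Omega\cap\{|\na P_j|<1\}$. If some $P_j$ is affine, then $O_j=\Omega$ and $u$ is affine. Otherwise each $\{|\na P_j|<1\}$ is a disc $D_j=B_{R_j}(z_j)$, and $P_j$ has the form given for $u$ in \eqref{round}. Let $C_j=c_j+\alpha_j|x-z_j|$. On $\partial D_j$ we have $C_j=P_j$ and $\na C_j=\na P_j$.

\emph{Step 2: replacing paraboloids by cones.} Let $v=C_j$ in $O_j$ and $v=u$ in $\Omega\setminus O$. Consider the functions
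\[
v_k=u+\sum_{j\le k}(C_j-P_j)\mathbf 1_{O_j}.
\]
They are locally Lipschitz with $|\na v_k|\le1$, and
\[
\Sigma_iv_k=\Sigma_iu+\sum_{j\le k}(\Sigma_iC_j-\Sigma_iP_j)\mathbf 1_{O_j},\qquad i=1,2.
\]
The field $\Sigma_iC_j-\Sigma_iP_j$ vanishes on $\partial O_j\cap\Omega\subset\partial D_j$. So the $j$th summand is locally Lipschitz in $\Omega\setminus\{z_j\}$, and its divergence vanishes a.e.\ by \eqref{smooth}. Being bounded, it is divergence free in $\Omega$. Thus both productions of $v_k$ vanish.

Now $v_k\to v$ locally uniformly, and $\na v_k$ converges boundedly a.e.\ to a unit field. Hence $v$ solves \eqref{eik} and both of its productions vanish. By Theorem \ref{T1} and \eqref{Lmu}, or by Theorem \ref{TLP}, $v$ is regular. Let $S_v$ be its set of cone points.

\emph{Step 3: local finiteness.} Let $B_{3r}(x)\subset\subset\Omega$, and suppose that $O_j$ contains a point $y\in B_r(x)$. If $R_j\le r$, then $D_j\subset B_{3r}(x)$, so $O_j=D_j$ and $z_j\in S_v\cap B_{3r}(x)$. This happens for finitely many $j$. If $R_j>r$, then $y$ lies in an open disc of radius $r$ contained in $D_j$. That disc lies in $B_{3r}(x)$, hence in $O_j$. The $O_j$ are disjoint, so this happens for at most nine $j$.

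\emph{Step 4: conclusion.} The sum $u-v=\sum_j(P_j-C_j)\mathbf 1_{O_j}$ is locally finite. Each term has a locally Lipschitz gradient in $\Omega$, except at $z_j$ when $z_j\in O_j$. Since $u$ is smooth in $O$, it follows that $\na u$ is locally Lipschitz outside $S=S_v\setminus O$.

Let $\zeta\in S$, and let $U\subset\subset\Omega$ be a convex open set containing $\zeta$. In $U$ the function $v$ is a cone with vertex $\zeta$. Suppose that some $O_j$ meets $U$. Then this cone agrees with $C_j$ on an open set, so $z_j=\zeta$. The convex set $D_j\cap U$ meets $O_j$ and contains $\zeta$, so $\zeta\in O_j$, a contradiction. Hence $u=v$ in $U$, and $u$ is regular. \qed

\section{Proof of Theorem \ref{T3}}

Condition (b) says that $J(p,q)\ne0$ for distinct $p,q\in E$.

\emph{Step 1: \textup{(a)} implies \textup{(b)}.} Suppose that $p\ne q$ and $J(p,q)=0$. Let $e=(p-q)/|p-q|$ and $\phi(s)=\int_0^s\mathbf 1_{\mathcal A}$. By \eqref{cols}, $\Delta=M_0(p)-M_0(q)$ annihilates $ie$. Therefore
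\[
u(x)=q\cdot x+|p-q|\,\phi(x\cdot e),\qquad w(x)=M_0(q)x+\phi(x\cdot e)\,\Delta e
\]
satisfy \eqref{pot}. So $\mu_1=\mu_2=0$, while $\na u\in\{p,q\}$ is nowhere continuous.

\emph{Step 2: the meaning of \textup{(b)} when $E\supset\Sb$.} Let $|p|=r\in(1,2]$. As $q$ runs over $\Sb$, the quantity $|p|^2+p\cdot q+|q|^2$ covers $[r^2-r+1,r^2+r+1]$, which contains $3$. So (b) forces $E\cap\{1<|p|\le2\}=\emptyset$. Conversely, $J>0$ for distinct points of $\overline{B_1}$, and the proof of Lemma \ref{Lell}(iii) shows that $J<0$ if either point has length greater than $2$.

\emph{Step 3: \textup{(b)} implies \textup{(a)}.} Let $u$ be as in (a). We use the following observation.
\begin{quote}
If $E'\subset E$ is relatively open and closed and consists of points elliptic for $E$, then either $u$ is a paraboloid in $\Omega$ or $\na u\in E\setminus E'$ a.e.
\end{quote}
Indeed, suppose that $\na u\in E'$ on a set of positive measure. By Lemma \ref{Lrigid}, $u$ equals a paraboloid $P$ near a point $x_0$ with $\na P(x_0)\in E'$. Let $O$ be the component of the interior of $\{u=P\}$ that contains $x_0$. The set $\na P(\overline O)\subset E$ is connected, so it lies in $E'$. By Lemma \ref{Lucp}, $O$ has no boundary point in $\Omega$, so $O=\Omega$.

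If $E\supset\Sb$, Step 2 and Lemma \ref{Lell}(iii) let us take $E'=E\cap\{|p|>2\}$. Then either $u$ is a paraboloid or $|\na u|\le1$ a.e. In the latter case Theorem \ref{T2} applies.

Otherwise $E$ is rotation invariant and $E\cap\Sb=\emptyset$. For distinct $p,q$ of length $r>0$, the quantity $|p|^2+p\cdot q+|q|^2$ takes every value in $[r^2,3r^2)$. So (b) excludes the radii $1<r\le\sqrt3$, and $E$ is the union of closed sets
\[
E_-\subset\{|p|<1\},\qquad E_+\subset\{|p|>\sqrt3\}.
\]
Let $q\in E_-$ and $p\in E_+$. The function $\theta\mapsto J(e^{i\theta}p,q)$ never vanishes, and it is negative when $e^{i\theta}p\cdot q\ge0$. So $J(p,q)<0$. By Lemma \ref{Lell}(i) we may take $E'=E_-$. Thus $u$ is a paraboloid or $\na u\in E_+$ a.e. In the latter case Lemma \ref{Lell}(ii) and the observation, with $E_+$ in place of both $E$ and $E'$, show that $u$ is a paraboloid.

\emph{Step 4: no constraint.} Take $E=\R^2$. We argue as in Step 1 of the proof of Theorem \ref{T2}, using Lemma \ref{Lell}(iii). This gives disjoint open sets $O_j$ and paraboloids $P_j$ such that $u=P_j$ in $O_j$, the set $O_j$ is a component of $\Omega\cap\{|\na P_j|>2\}$, and $|\na u|\le2$ a.e.\ elsewhere.

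Let $B_{4r}(x)\subset\subset\Omega$. We show that $\na u$ is bounded on $B_r(x)$. This is clear if $B_r(x)$ lies in one $O_j$. If not, each $O_j$ meeting $B_r(x)$ has a boundary point there. Then $\{|\na P_j|\le2\}$ is a closed disc, of radius $R_j$ say, and $|\na P_j|\le2+4r/R_j$ on $B_r(x)$. If $R_j<r$, this disc lies in $B_{3r}(x)$, and $O_j$ contains its complement in $B_{4r}(x)$. By disjointness that happens for at most one $j$. So $\na u$ is bounded on $B_r(x)$.

Step 1, with $q=0$ and $|p|=\sqrt3$, gives a solution with nowhere continuous gradient. \qed

\section{Appendix: Two auxiliary results}

\begin{proof}[Proof of Lemma \ref{Lcomm}]
Let $m=\na u^\perp$. Consider maps $\Phi\in C_c^\infty(\R^2;\R^2)$ with $z\cdot D\Phi(z)z^\perp=0$ for all $z$, $\Phi(0)=0$ and $D\Phi(0)=0$. We use two known results.

First, if $\na\cdot\Phi(m)=0$ for all such $\Phi$, then $u$ is regular. This is the theorem of \cite{JOP} combined with \cite[Lemma 4]{DKMO}; see \cite{Ig,LP} for the statement on convex neighbourhoods. Second, for each such $\Phi$ there is $\Psi\in C_c^\infty(\R^2;\R^2)$ with $\na\cdot\Phi(X)=\Psi(X)\cdot\na(1-|X|^2)$ for all smooth divergence-free fields $X$ \cite[Lemmas 1 and 2]{DKMO}.

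Let $m_\ep$ be a standard mollification of $m$. Since $|m|=1$, the quantity $1-|m_\ep|^2$ is the variance of $m$ with respect to the mollifier. As in \cite{CET,DI}, we have
\[
0\le1-|m_\ep|^2\le\frac C{\ep^2}\int_{B_\ep}|D^hm|^2\,dh,\qquad|\na m_\ep|\le\frac C{\ep^3}\int_{B_\ep}|D^hm|\,dh.
\]
For $\varphi\in C_c^\infty(U)$ with $U\subset\subset\Omega$, integration by parts and H\"older's inequality give
\begin{align*}
\Big|\int\Phi(m_\ep)\cdot\na\varphi\,dx\Big|&\le C\int_U(1-|m_\ep|^2)(1+|\na m_\ep|)\,dx\\
&\le o(1)+\frac C\ep\sup_{|h|\le\ep}\int_U|D^hm|^3\,dx.
\end{align*}
The right side tends to $0$, so $\na\cdot\Phi(m)=0$.
\end{proof}

\begin{lemma}\label{LPV}
Let $B$ be a disc. If $u\in W^{1,4}(B)$ and $w\in W^{1,4/3}(B;\C)$ satisfy \eqref{pot}, then $w\in W^{1,2}_{\loc}(B)$.
\end{lemma}

\begin{proof}
Let $p=\na u$ in $B$ and $p=0$ outside. Put $\nu=p^2/(3|p|^2)$ where $p\ne0$, and $\nu=0$ elsewhere. Then $|\nu|\le\frac13$, and \eqref{pot} gives $\bar\partial w=\nu\,\partial w-\nu p$ in $B$.

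The Beurling transform $\mathcal S$ is an isometry of $L^2(\C)$, so the equation $\psi=\nu\mathcal S\psi-\nu p$ has a solution $\psi\in L^2$, supported in $\overline B$. Its Cauchy transform $w_0$ lies in $W^{1,2}_{\loc}$ and solves the same equation as $w$. Hence $g=w-w_0\in W^{1,4/3}(B)$ satisfies $|\bar\partial g|\le\frac13|\partial g|$.

Petermichl and Volberg \cite{PV} proved that for $0<k<1$ every $g\in W^{1,1+k}_{\loc}$ with $|\bar\partial g|\le k|\partial g|$ a.e.\ belongs to $W^{1,2}_{\loc}$. We apply this with $k=\frac13$.
\end{proof}

\end{document}
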